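# Kerr-like Phantom Wormholes with an Anti-horizon

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct rotating, asymptotically flat wormholes of Einstein gravity with a phantom scalar field whose naked ring singularity cannot be seen or reached. The mass, the nonzero angular momentum and the scalar charge are arbitrary. The ring lies at finite proper distance, but it is enclosed by a torus that no light ray or free particle from the exterior can touch. All causal geodesics are complete, and no rocket with finite fuel reaches the ring. The throat can be crossed with arbitrarily small tidal forces. An anti-horizon was first proposed for the Kerr-like phantom wormhole of Miranda, Matos and Montelongo García. We prove that their metric has none, since an open set of causal geodesics ends on its ring. We also prove that an anti-horizon in this symmetry class requires closed causal curves.

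## I. Introduction

Bridges between two regions of space-time go back to Einstein and Rosen [1]. Ellis and Bronnikov [2] found traversable ones supported by a phantom scalar field, and Morris and Thorne [3] gave the conditions for a safe journey. Regular rotating versions have been obtained numerically and perturbatively [4,5]. A second class, the ring wormholes [6], has a throat bounded by a singular ring, as in the Kerr metric. For these one must ask whether the singularity can affect a traveller.

Miranda, Matos and Montelongo García [7] studied a rotating phantom ring wormhole found in [8]. They argued from numerical geodesics that it has an *anti-horizon*, which prevents observers from seeing or reaching the ring. The idea is known as wormhole cosmic censorship [9]. Del Águila and Matos [10] gave an analytical argument for it to first order in the rotation, an approximation that fails close to the ring.

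Later work, reviewed in [11], added a Maxwell field. In the dipole wormhole of [12], geodesics confined to the throat hit the ring whenever the scalar is a phantom. For some ordinary dilatons these geodesics need infinite affine parameter, and numerical evidence suggests completeness, although they still come arbitrarily close to the ring. Complete spherical wormholes with unbounded curvature are also known in modified gravity [13]. To our knowledge, no anti-horizon has been established in the theory of [7],

$$
\mathrm{Ric}=-2\,d\Phi\otimes d\Phi,\qquad \Box\Phi=0 . \tag{1}
$$

**Main result.** *Let $M$, $Q$ and $J\neq0$ be real numbers. For every sufficiently large ring radius $\sigma$, Eqs. (1) have a solution with the following properties.*

1. *It is smooth, stationary and axisymmetric, with a regular axis and two asymptotically flat ends. At one end the mass, angular momentum and scalar charge are $M$, $J$ and $Q$.*
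2. *The throat is bounded by a naked ring singularity at finite proper distance, where curvature invariants are unbounded.*
3. *The ring is enclosed by an anti-horizon.*
4. *All timelike and null geodesics are complete. An observer with finite integrated acceleration stays away from the ring and cannot leave the space-time in finite proper time.*
5. *Free observers can cross along the axis, with tidal curvature $O(\sigma^{-3})$.*

The solutions satisfy the full nonlinear equations. They come from the implicit function theorem and are not given in closed form. They belong to a larger family with properties 2–4, which includes wormholes of positive mass at both ends.

The mechanism is that the light cones turn infinitely often as the ring is approached. Such turning occurs in the Lewis vacuum metrics [14] and outside rapidly rotating infinite cylinders [15], where geodesic confinement is known [16]. Here we realize it on a compact ring in an asymptotically flat space-time. Prescribing the singular part of a harmonic map and solving for the rest is a method used for black holes by Weinstein [17]. Our target space is Lorentzian, so his convexity arguments do not apply.

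Section II presents the line element, and Section III constructs the solution. Section IV treats geodesics and accelerated observers, and also re-examines the metric of [7]. Section V concerns the energy condition and causality, Section VI the tidal forces, and Section VII gives the conclusions.

## II. The line element in different coordinates

Let $\Sigma=\mathbb R\times S^2$, with coordinates $(x,\theta,\varphi)$, and put

$$
x=\sinh X,\qquad y=\cos\theta=\sin Y,\qquad w=X+iY,\qquad r=|w| .
$$

The Weyl coordinates are

$$
\zeta=\rho+iz=\cosh w,\qquad \rho=\sqrt{1+x^2}\,\sin\theta,\qquad z=xy .
$$

The throat is $x=0$, the axis is $Y=\pm\pi/2$, and the ring $S$ is $r=0$. The space-time is $\mathbb R\times(\Sigma\setminus S)$.

We call a torus $r=r_H$, with $0<r_H<1/2$, an **anti-horizon** if no causal geodesic meets both $\{r\le r_H\}$ and $\{r\ge1/2\}$.

The line element is

$$
ds^2=\sigma^2\left[G+e^{2\mu}(d\rho^2+dz^2)\right], \tag{2}
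$$

where $G$ is a quadratic form in $(dt,d\varphi)$ with determinant $-\rho^2$. We set $\sigma=1$ except when discussing charges and tidal forces.

Let $\nabla$ and $\Delta$ refer to the auxiliary metric

$$
h=dx^2+(1+x^2)(d\theta^2+\sin^2\theta\,d\varphi^2)=(1+x^2)|dw|^2+\rho^2d\varphi^2 ,
$$

which is smooth across $S$. With $\Gamma=G/\rho$, the standard reduction [5,18] turns (1) into

$$
\Delta\Phi=0,\qquad \mathcal T(\Gamma):=\Delta\Gamma-\nabla\Gamma\cdot\Gamma^{-1}\nabla\Gamma=0, \tag{3}
$$

$$
\mu_\zeta=-\frac1{8\rho}+\frac\rho4\operatorname{tr}\!\left[(\Gamma^{-1}\Gamma_\zeta)^2\right]-2\rho\,\Phi_\zeta^2 . \tag{4}
$$

Equations (3) imply that (4) is locally integrable, and together they imply all of (1). Throughout we take

$$
\Phi=\nu\arctan x,\qquad \nu\in\mathbb R .
$$

### A. Away from the ring

The usual parametrization is

$$
G=-e^{2U}dt^2+\rho^2e^{-2U}(d\varphi-\Omega\,dt)^2,\qquad \mu=k-U . \tag{5}
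$$

Let $\Delta_n$ be the Laplacian of $dx^2+(1+x^2)g_{S^{n-1}}$ acting on functions of $(x,\theta)$. Thus $\Delta_3=\Delta$ and $\Delta_5=\Delta+2\nabla\ln\rho\cdot\nabla$. The field equations become

$$
\Delta_3U-\tfrac12\rho^2e^{-4U}|\nabla\Omega|^2=0,\qquad \Delta_5\Omega-4\nabla U\cdot\nabla\Omega=0, \tag{6}
$$

$$
k_\zeta=2\rho\,(U_\zeta^2-\Phi_\zeta^2)-\tfrac12\rho^3e^{-4U}\Omega_\zeta^2 . \tag{7}
$$

We start from the static ring wormhole [6],

$$
U=U_0:=\delta\arctan x,\qquad\Omega=0,\qquad \delta\in\mathbb R . \tag{8}
$$

### B. Near the ring

Fix $\beta\in\mathbb R$ and define the constant coframe

$$
\vartheta^0=\cosh\tfrac\beta2\,dt-\sinh\tfrac\beta2\,d\varphi,\qquad
\vartheta^1=\cosh\tfrac\beta2\,d\varphi-\sinh\tfrac\beta2\,dt .
$$

Every $G$ can be written as

$$
G=\rho\left[-e^{-u}(\cos\chi\,\vartheta^0+\sin\chi\,\vartheta^1)^2+e^{u}(\cos\chi\,\vartheta^1-\sin\chi\,\vartheta^0)^2\right], \tag{9}
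$$

where $(u,\chi \bmod\pi)$ are global coordinates on the hyperboloid $\det\Gamma=-1$. One finds

$$
\operatorname{tr}\!\left[(\Gamma^{-1}d\Gamma)^2\right]=2\,du^2-8\cosh^2u\,d\chi^2 ,
$$

so the field equations are

$$
\Delta u+2\sinh 2u\,|\nabla\chi|^2=0,\qquad \Delta\chi+2\tanh u\,\nabla u\cdot\nabla\chi=0, \tag{10}
$$

$$
\mu_\zeta=-\frac1{8\rho}+\frac\rho2u_\zeta^2-2\rho\cosh^2u\,\chi_\zeta^2-2\rho\,\Phi_\zeta^2 . \tag{11}
$$

The solutions with $u=0$ and $\chi$ harmonic are of Lewis type. We seek a solution with $u\to0$ and $\chi\sim-\epsilon\ln r$ at the ring, and close to (8) elsewhere.

## III. Construction of the solution

All unknown functions are independent of $t,\varphi$ and even in $Y$. We fix a smooth cutoff $b(r)$ equal to $1$ for $r\le1/2$ and to $0$ for $r\ge3/4$. The letter $C$ denotes constants.

### A. The linear problem

The linearization of (6) at (8) is the pair of operators

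$$
\mathcal L_3=\Delta_3,\qquad \mathcal L_5=\Delta_5-4\nabla U_0\cdot\nabla .
$$

Write $\bar r=\min(r,1)$ and $\langle x\rangle=\sqrt{1+x^2}$. Let $\mathcal Y$ be the Banach space of measurable functions with finite norm

$$
\|F\|_{\mathcal Y}=\sup\bar r^{3/2}\langle x\rangle^6|F| .
$$

For $n=3,5$, let $\mathcal X_n$ be the Banach space of functions that are $C^1$ on $\mathbb R\times S^{n-1}$ for $r>0$ and have finite norm

$$
\|v\|_{\mathcal X_n}=\sup\left(\langle x\rangle^{n-2}|v|+\bar r^{1/2}\langle x\rangle^{n-1}|\nabla v|\right)+\|\Delta_nv\|_{\mathcal Y}.
$$

Here $\Delta_nv$ is taken in the sense of distributions on $r>0$. Each $v\in\mathcal X_n$ has a limit $v(S)$ at the ring, and $v-v(S)=O(r^{1/2})$.

*The bounded operator $\mathcal L_n:\mathcal X_n\to\mathcal Y$ is an isomorphism.*

Suppose first that $\mathcal L_nv=0$. Near the ring this is an elliptic equation in the $w$-plane with smooth coefficients. Since $v$ is bounded, the singularity at $w=0$ is removable. Since $v$ vanishes at both ends, the maximum principle gives $v=0$.

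Now let $F\in\mathcal Y$. On the disc $r<1$, the operator $\mathcal L_n$ is $\langle x\rangle^{-2}(\partial_X^2+\partial_Y^2)$ plus smooth first-order terms. The logarithmic potential $v'$ of $\langle x\rangle^2F$ over this disc is bounded, and

$$
|\nabla v'|\le C\int|w-w'|^{-1}|w'|^{-3/2}\,d^2w'\le Cr^{-1/2}.
$$

Hence $bv'\in\mathcal X_n$, and $F-\mathcal L_n(bv')=O(r^{-1/2})$ at the ring. Repeating this step on the remainder gives a potential with bounded gradient, and leaves a bounded remainder. It therefore suffices to treat $|F|\le\langle x\rangle^{-6}$.

On functions of $x$ alone, $\mathcal L_n=\varpi^{-1}\partial_x\varpi\,\partial_x$, where $\varpi=\langle x\rangle^2$ for $n=3$ and $\varpi=\langle x\rangle^4e^{-4U_0}$ for $n=5$. Both $\varpi\langle x\rangle^{-6}$ and $1/\varpi$ are integrable. Two integrations thus give a positive function $\Theta(x)=O(\langle x\rangle^{2-n})$ with $\mathcal L_n\Theta=-\langle x\rangle^{-6}$.

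Solve $\mathcal L_nv=F$ on $|x|<x_0$ with zero boundary values. The maximum principle gives $|v|\le\Theta$, so a subsequence converges as $x_0\to\infty$. The interior gradient estimate [19], on balls of radius comparable to $\langle x\rangle$, gives $|\nabla v|\le C\langle x\rangle^{1-n}$. This proves surjectivity.

### B. The nonlinear problem

We join (5) and (9) by using a single unknown $q=(V,\Omega)$. For $r\le1$ and small $q$, express the form (5), with $U=U_0+V$, in the coordinates (9):

$$
(u,\chi)=(u_0,\chi_0)+Aq+H(w,q),\qquad H=O(|q|^2).
$$

The functions $u_0,\chi_0$ and the invertible matrix $A$ are smooth in $w$, including at $w=0$. At the ring, (8) gives $G=-dt^2+d\varphi^2$, so we may take $u_0(S)=\chi_0(S)=0$. Comparing the first variations of (5) and (9) there gives

$$
-2V=u\cosh\beta+2\chi\sinh\beta,\qquad \Omega=u\sinh\beta+2\chi\cosh\beta,
$$

that is,

$$
A(S)=\begin{pmatrix}-2\cosh\beta&-\sinh\beta\\ \sinh\beta&\tfrac12\cosh\beta\end{pmatrix}. \tag{12}
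$$

Given $q$, we now *define* $G$ by (5) with $U=U_0+V$ for $r\ge3/4$, and by (9) with

$$
(u,\chi)=(u_0,\chi_0)+Aq+(1-b)H(w,q) \tag{13}
$$

for $r\le1$. The two definitions agree on the overlap. They require $q$ to be small only where $r\ge1/2$, so $q$ may diverge at the ring.

The matrix $\mathcal T(\Gamma)$ is tangent to the hyperboloid, so we can write

$$
\mathcal T(\Gamma)=\frac{\partial\Gamma}{\partial q}\,\mathcal F(q).
$$

The operator $\mathcal F$ has the following form.

- For $r\ge3/4$, it is the pair of left-hand sides of (6).
- For $r\le1/2$, it is $A^{-1}$ times the pair of left-hand sides of (10).
- In between, it is $\Delta q$ plus a smooth function of $(w,q,\nabla q)$.

Since $q=0$ is a solution, the linearization of $\mathcal F$ there depends on the parametrization only through $\partial\Gamma/\partial q$ at $q=0$. The cutoff does not affect this derivative. The linearization is therefore $(\mathcal L_3,\mathcal L_5)$ everywhere.

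We take

$$
q=\epsilon\,b\ln r\,(\sinh\beta,\,-2\cosh\beta)+(v_3+c,\;v_5), \tag{14}
$$

$$
v_n\in\mathcal X_n,\qquad c=-v_3(S)-\tfrac12\tanh\beta\;v_5(S).
$$

By (12), the matrix $A(S)$ sends $(\sinh\beta,-2\cosh\beta)$ to $(0,-1)$. The choice of $c$ makes its first row annihilate $(v_3+c,v_5)$ at the ring. As $A-A(S)=O(r)$, it follows that for $r\le1/2$

$$
u=O(r^{1/2}),\quad \nabla u=O(r^{-1/2}),\quad \chi+\epsilon\ln r=O(1),\quad\nabla(\chi+\epsilon\ln r)=O(r^{-1/2}). \tag{15}
$$

We check that $(\delta,\epsilon,v_3,v_5)\mapsto\mathcal F$ is a smooth map into $\mathcal Y\times\mathcal Y$ for small $(\epsilon,v_3,v_5)$.

For $r\le1/2$, the terms $\Delta u$ and $\Delta\chi$ are $O(r^{-3/2})$, because $\Delta\ln r=O(1/r)$. The nonlinear terms are

$$
\sinh2u\,|\nabla\chi|^2=r^{-3/2}\,(r^{-1/2}u)\,\frac{\sinh2u}{u}\,|r\nabla\chi|^2,
$$

$$
\tanh u\,\nabla u\cdot\nabla\chi=r^{-3/2}\tanh u\,(r^{1/2}\nabla u)\cdot(r\nabla\chi).
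$$

Each is $r^{-3/2}$ times a smooth function of quantities that are bounded by (15). In the supremum norm, these quantities are continuous affine functions of $(\epsilon,v_3,v_5)$ and are smooth in $\delta$. This is where the condition $u(S)=0$ is essential.

The transition region is compact and poses no difficulty. At infinity $U$ is bounded, $\nabla U=O(|x|^{-2})$ and $\nabla\Omega=O(|x|^{-4})$. Both gradient terms in (6) are therefore $O(|x|^{-6})$, with smooth dependence in the same way.

At $(\epsilon,v_3,v_5)=0$ we have $\mathcal F=0$. The derivative with respect to $(v_3,v_5)$ is $(\mathcal L_3,\mathcal L_5)$, since $\mathcal L_3c=0$, and it is invertible by Section III A. The implicit function theorem now gives:

*For every $\delta,\beta$ and all sufficiently small $\epsilon$, there is a unique small $(v_3,v_5)$ for which (13)–(14) solve (3). It depends smoothly on $(\delta,\epsilon)$ and has norm $O(\epsilon)$.*

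The solution is smooth for $r>0$. Indeed, a locally bounded Laplacian gives $C^{1,\alpha}$ regularity, and the Schauder estimates can then be iterated [19]. This includes the axis, where we regard $U$ and $\Omega$ as rotationally symmetric functions in three and five dimensions. They are consequently smooth functions of $(\rho^2,z)$ there. From now on $\epsilon\ne0$.

### C. The axis and the ring singularity

Equation (4) defines a closed one-form on the strip $|Y|<\pi/2$ with $w=0$ removed. The reflection $Y\to-Y$ preserves this form and reverses the orientation of a circle around the puncture. Its period therefore vanishes, so $\mu$ is single valued and even in $Y$.

By (7), $k$ is constant on each component of the axis. The two constants agree by symmetry, and we set them to zero. Equation (7) then shows that $k/\rho^2$ is a smooth function of $(\rho^2,z)$ near the axis. Hence (2) is smooth there, without conical defects or Misner strings.

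Near the ring we use $\partial_w=\sinh w\,\partial_\zeta$. From (15), $\chi_w=-\epsilon/(2w)+O(r^{-1/2})$, and (11) yields

$$
\mu_w=-\frac{\epsilon^2}{2w^3}+O(r^{-5/2}),\qquad
\mu=\frac{\epsilon^2}{2}\operatorname{Re}\frac1{w^2}+O(r^{-3/2}). \tag{16}
$$

Along the throat $X=0$ we have $\mu\sim-\epsilon^2/(2r^2)$. The ring is thus at finite proper distance. The Ricci scalar is

$$
R=-\frac{2\nu^2e^{-2\mu}}{(1+x^2)(x^2+y^2)}, \tag{17}
$$

and for $\nu\neq0$ it diverges along this path.

The ring is singular for $\nu=0$ as well. The surface $t=\varphi=0$ is fixed by the isometry $(t,\varphi)\to(-t,-\varphi)$, so it is totally geodesic. Differentiating (11) and using (10), its Gauss curvature is

$$
\mathcal K=-e^{-2\mu}\left[\frac1{4\rho^2}-|u_\zeta|^2+4\cosh^2u\,|\chi_\zeta|^2\right]=-\frac{\epsilon^2e^{-2\mu}}{r^4}\,\bigl(1+o(1)\bigr).
$$

The isometry fixes only one line of self-dual bivectors, the one determined by this surface. That line is an eigenspace of the Weyl operator, and in vacuum the real part of its eigenvalue is a fixed nonzero multiple of $\mathcal K$. The polynomial Weyl invariants therefore cannot all remain bounded along the throat.

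Finally, every point has a timelike vector in the span of $\partial_t$ and $\partial_\varphi$. Adding large multiples of such vectors lifts any compact path in the $(x,\theta)$ plane that avoids the ring to a future-directed timelike curve. Every point can thus be joined to either end by a timelike curve, and there is no event horizon. This proves property 2.

### D. Mass, angular momentum and scalar charge

On each end, (6) consists of flat Poisson equations in three and five dimensions with sources $O(|x|^{-6})$. Hence

$$
U=U_\pm-\frac{m_\pm}{|x|}+O(|x|^{-2}),\qquad \Omega=\frac{2j_\pm}{|x|^3}+o(|x|^{-3}),\qquad k=O(|x|^{-2}),
$$

with the corresponding derivative estimates. The last relation follows by integrating (7) from the axis. Both ends are asymptotically flat. Rescaling time and radius to their asymptotic normalization gives

$$
M_\pm=\sigma e^{-U_\pm}m_\pm,\qquad J_\pm=\sigma^2e^{-4U_\pm}j_\pm,\qquad Q_+=\sigma e^{-U_+}\nu . \tag{18}
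$$

The conservation laws contained in (6) express $m_+$ and $j_+$ as integrals over the sphere $x=2$, with the area element of $h$:

$$
m_+=\frac1{4\pi}\oint\left(U_x-\tfrac12\rho^2e^{-4U}\Omega\,\Omega_x\right)dA,\qquad
j_+=-\frac{e^{4U_+}}{16\pi}\oint\rho^2e^{-4U}\Omega_x\,dA .
$$

Since $U_+=\pi\delta/2+c$, the charges depend smoothly on $(\delta,\epsilon)$.

For $\delta=0$, uniqueness makes the metric symmetric under $x\to-x$. To first order in $\epsilon$, the vector fields $\nabla V$ and $\rho^2\nabla\Omega$ are divergence free off the ring. By (14), their fluxes out of a small torus around it are $4\pi^2\epsilon\sinh\beta$ and $-8\pi^2\epsilon\cosh\beta$. Half of each flux goes to each end, so

$$
\frac{M_\pm}{\sigma}=\frac\pi2\,\epsilon\sinh\beta+O(\epsilon^2),\qquad
\frac{J_\pm}{\sigma^2}=\frac\pi4\,\epsilon\cosh\beta+O(\epsilon^2). \tag{19}
$$

For $\beta>0$ and small $\epsilon>0$, both masses are positive.

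To prescribe the charges, take $\beta=0$ and consider the map $(\delta,\epsilon)\mapsto(M_+/\sigma,J_+/\sigma^2)$. At $\epsilon=0$ it equals $(\delta e^{-\pi\delta/2},0)$. By (19), its differential at the origin is $\operatorname{diag}(1,\pi/4)$. It therefore takes the value $(M/\sigma,J/\sigma^2)$ for all large $\sigma$, with $\delta=O(\sigma^{-1})$ and $\epsilon=O(\sigma^{-2})$. Moreover $\epsilon\neq0$ because $J\ne0$. Choosing $\nu=Qe^{U_+}/\sigma$ proves property 1.

## IV. Geodesics

### A. The anti-horizon

Let $\gamma(\tau)$ be either an affinely parametrized causal geodesic or a $C^2$ timelike curve parametrized by proper time. Write $\mathbf a=\nabla_{\dot\gamma}\dot\gamma$. A rocket with a finite ratio of initial to final mass has $\int|\mathbf a|\,d\tau<\infty$. Bounding Killing momenta by this integral is an idea of Chakrabarti, Geroch and Liang [20].

Let $\xi_0,\xi_1$ be the Killing vectors dual to $\vartheta^0,\vartheta^1$, and write

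$$
P=\bigl(g(\dot\gamma,\xi_0),\,g(\dot\gamma,\xi_1)\bigr)=|P|(\cos\alpha,\sin\alpha).
$$

For $r\le1/2$, the vectors

$$
e_0=\cos\chi\,\xi_0+\sin\chi\,\xi_1,\qquad e_1=\cos\chi\,\xi_1-\sin\chi\,\xi_0
$$

are orthogonal, with squared norms $-\rho e^{-u}$ and $\rho e^u$. A causal vector is never orthogonal to a timelike one, so

$$
g(\dot\gamma,e_0)=|P|\cos(\alpha-\chi)\neq0 . \tag{20}
$$

Thus $P\ne0$, and the continuous angle $\alpha-\chi$ changes by less than $\pi$ along any segment in $r\le1/2$.

For a geodesic, $\alpha$ is constant. For an accelerated curve, $\dot P_i=g(\mathbf a,\xi_i)$. The Cauchy–Schwarz inequality in the rest space of $\dot\gamma$ gives, for any vector $e$,

$$
g(\mathbf a,e)^2\le|\mathbf a|^2\left[g(\dot\gamma,e)^2+g(e,e)\right]. \tag{21}
$$

For $e=e_0$ the bracket is at most $|P|^2$. For $e=e_1$, the condition $g(\dot\gamma,\dot\gamma)=-1$ bounds it by $e^{2u}g(\dot\gamma,e_0)^2\le e^{2u}|P|^2$. Therefore

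$$
|\dot\alpha|\le|\dot P|/|P|\le(1+e^u)\,|\mathbf a| .
$$

Let $B$ and $K$ be the suprema of $|\chi+\epsilon\ln r|$ and $1+e^u$ over $r\le1/2$. Both are finite by (15). Every segment of $\gamma$ in this region, with endpoints at $r_1$ and $r_2$, then satisfies

$$
\boxed{\;|\epsilon|\left|\ln\frac{r_1}{r_2}\right|<\pi+2B+K\int|\mathbf a|\,d\tau\;} \tag{22}
$$

Setting $\mathbf a=0$ shows that

$$
r_H=\tfrac12\exp\left[-\frac{\pi+2B}{|\epsilon|}\right] \tag{23}
$$

is an anti-horizon. The same torus works for every energy and angular momentum, and in both time directions. This proves property 3.

### B. Completeness

Suppose that $\int|\mathbf a|\,d\tau<\infty$. By (22), the whole curve lies in some region $r\ge r_*>0$, even if it starts inside the anti-horizon.

Put $E=-g(\dot\gamma,\partial_t)$ and $L=g(\dot\gamma,\partial_\varphi)$. In that region

$$
|\dot t|+|\dot\gamma|_h\le C(|E|+|L|). \tag{24}
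$$

For $r_*\le r\le1$, this holds because $G^{-1}$ determines $(\dot t,\dot\varphi)$ from $(E,L)$, and causality bounds the other two components. For $r\ge1$, we have $\dot t=e^{-2U}(E-\Omega L)$ and

$$
e^{2\mu}|\dot\zeta|^2+\rho^2e^{-2U}(\dot\varphi-\Omega\dot t)^2\le e^{2U}\dot t^2 ,
$$

where $U$, $\mu$, $\Omega$ and $\rho\Omega$ are bounded.

On $r\ge r_*$ we also have $|g_{tt}|\le C$ and $|g_{\varphi\varphi}|\le C\langle x\rangle^2$. By (21) and (24), the quantity $I=|E|+|L|+\langle x\rangle$ obeys

$$
|\dot I|\le C(1+|\mathbf a|)\,I .
$$

Gronwall's inequality bounds $I$ on every finite interval of $\tau$. The curve then has bounded speed in the complete metric $dt^2+h$, so it has an endpoint with $r\ge r_*$. If it is a geodesic, its tangent stays in a compact set and it can be continued. This proves property 4. It includes completeness for observers of bounded acceleration, the stronger condition considered by Geroch [21].

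### C. The original Kerr-like metric

We now show that the metric of [7] has no anti-horizon. Measure lengths in units of $\sqrt{l_0^2-l_1^2}$ and put $x=l-l_1$, in the notation of that paper. The solution is

$$
ds^2=-f(dt+\omega\,d\varphi)^2+f^{-1}\left(|d\zeta|^2+\rho^2d\varphi^2\right),\qquad\Phi=\lambda/2,
$$

$$
f=\frac{(a^2+k_1^2)e^\lambda}{a^2+k_1^2e^{2\lambda}},\qquad
\lambda=\frac{p\,y}{x^2+y^2},\qquad
\omega=\frac{a\,x(1-y^2)}{x^2+y^2},\qquad p=\frac{a^2+k_1^2}{2k_1}.
$$

We normalize $\omega$ as in [10]. The extra factor $1/2$ in the preprint of [7] would not affect the argument. After reflecting $y$ if necessary, we may assume $p>0$.

*For all $a$ and $k_1\neq0$, an open set of causal geodesics reaches the ring at finite affine parameter. It includes light rays and particles leaving the centre of the throat. For fixed $a/k_1$ and small $p$, it also includes light rays coming from infinity.*

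Take $E=1$, $|L|\le1$ and $g(\dot\gamma,\dot\gamma)=-\kappa$ with $0\le\kappa\le1$. By the Jacobi principle, the projected orbits are geodesics of $W|d\zeta|^2$ wherever $W>0$, with

$$
W=f^{-2}-\kappa f^{-1}-\frac{(L+\omega)^2}{\rho^2},\qquad d\tau=\frac{|d\zeta|}{f\sqrt W}.
$$

Introduce $Z=Z_1+iZ_2=ip/w$, which sends the ring to infinity. Since $x^2+y^2=|\sinh w|^2$, we have

$$
\lambda=Z_1\,(1+O(r^2)),\qquad\omega=\frac ap\,Z_2\,(1+O(r^2)),\qquad |d\zeta|=\frac{p^2|dZ|}{|Z|^3}\,(1+O(r^2)),
$$

where the factors in parentheses are smooth in $w$.

Write $W|d\zeta|^2=p^4e^{2\Psi}|dZ|^2$. In the sector $Z_1>K_1$, $|Z_2|<Z_1$, the term proportional to $e^{2\lambda}$ dominates $W$. For large $K_1$ we get

$$
f^2W\ge\tfrac14,\qquad(\partial_1\Psi,\partial_2\Psi)=(1,0)+O(1/K_1).
$$

These bounds are uniform as $p\to0$ at fixed $a/k_1$.

Let $\ell$ be Euclidean arc length in the $Z$-plane, and let $\psi$ be the angle of the orbit to the real axis. The geodesic equation is

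$$
\frac{d\psi}{d\ell}=-\partial_1\Psi\sin\psi+\partial_2\Psi\cos\psi=-\sin\psi+O(1/K_1).
$$

Fix $K_1$ large. An orbit in the sector with $|\psi|<\pi/6$ then keeps both properties forever, and we call it captured. It has $Z_1\ge K_1+\sqrt3\,\ell/2$, so it reaches the ring after an affine parameter at most $C\int Z_1^{-3}d\ell<\infty$. Since $\lambda\to\infty$ in this finite interval, $\mathrm{Ric}(\dot\gamma,\dot\gamma)=-\dot\lambda^2/2$ is unbounded. Capture is an open condition on the initial data.

For $L=\kappa=0$, the function $W$ is even in $x$ and positive on $x=0$. A light ray therefore runs along the throat from its centre, as in the electromagnetic example of [12]. It follows the positive real $Z$-axis and is captured, as are all nearby causal geodesics.

For rays from infinity, keep $L=\kappa=0$ and put $s=1-\rho$ and $N=\frac12\ln W$. Use $(s,z)$ as coordinates across the disc $x=0$, $y>0$. For large $K_2$, in the wedge $K_2p^2\le s\le1$, $|z|\le s$, the explicit formulas give $|\partial^jN|\le Cp\,s^{-1/2-j}$ for $j=1,2$. As $N$ is even in $z$, we also have $|N_z|\le Cp|z|s^{-5/2}$.

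Consider the orbit with $z=0$ and $dz/ds=\varsigma\in(0,1/2)$ at $s=K_2p^2$. It obeys

$$
z''=(1+z'^2)(N_z-z'N_s),
$$

so $|z''|\le Cp\,\varsigma\,s^{-3/2}$ as long as $|z'|\le2\varsigma$. Integration gives $|z'-\varsigma|\le2C\varsigma K_2^{-1/2}$. Fix $K_2$ so large that this is at most $\varsigma/2$. For small $p$, the orbit then crosses the axis at $z\ge\varsigma/4$ with slope at least $\varsigma/2$.

In the half-space $z\ge\varsigma/4$ of the sheet $x>0$, we have $|\partial N|\le C_\varsigma\,p\,(1+|\zeta|)^{-3}$. For fixed $\varsigma$ the remaining deflection is $O(p)$, so the orbit continues to infinity when $p$ is small.

Now follow the same orbit in the opposite direction. As $p\to0$, its starting point tends to $Z=(2K_2)^{-1/2}$, and $\Psi$ converges in $C^2$ near compact segments of the positive real axis. That axis is a captured orbit. By continuous dependence, some $\varsigma>0$ gives capture for all small $p$. This yields a light ray from infinity to the ring.

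The capture takes place where $\lambda\gg1$, outside the range of the expansion used in [10].

## V. NEC violation and causality

For a null vector $\mathbf n$, Eq. (1) gives $\mathrm{Ric}(\mathbf n,\mathbf n)=-2(d\Phi(\mathbf n))^2$. Our solutions therefore violate the null energy condition (NEC) when $Q\ne0$. For $Q=0$ they are vacuum solutions away from the ring. The anti-horizon is the same in both cases, because $G$ does not depend on $\nu$.

The solutions also contain closed timelike curves. As $r\to0$, the angle $\chi$ is unbounded, so $\partial_\varphi$ is parallel to the timelike vector $e_0$ infinitely often. This effect is confined to the neighbourhood of the ring: for any $r_0>0$ and sufficiently small $\epsilon$, the slices of constant $t$ are spacelike on $r\ge r_0$.

Some violation of causality is unavoidable, whatever the field equations.

*Consider a smooth stationary axisymmetric metric on $\mathbb R\times(\Sigma\setminus S)$ with two asymptotically flat ends. Suppose that it is the sum of a $(t,\varphi)$ block, Lorentzian off the axis, and a positive $(x,\theta)$ block, and that $\partial_t$ is timelike on the axis. If it has an anti-horizon, some orbit of $\partial_\varphi$ is a closed causal curve.*

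Suppose instead that $g_{\varphi\varphi}>0$ off the axis. Then

$$
ds^2=-\mathcal N^2dt^2+g_{\varphi\varphi}(d\varphi-\Omega\,dt)^2+g_{(x,\theta)},\qquad\mathcal N>0 .
$$

Let $\hat h$ be the metric of a slice of constant $t$ divided by $\mathcal N^2$. Light rays are generated by the Hamiltonian $|\mathbf p|_{\hat h}+\Omega\,p_\varphi$. On $p_\varphi=0$ the second term affects only the motion in $\varphi$. Hence every geodesic of $\hat h$ with $p_\varphi=0$ has the same projection to the $(x,\theta)$ plane as some light ray.

For any $r_0\in(0,1/2)$, the region $r\ge r_0$ is a complete manifold with compact boundary for $\hat h$. Any point with $r\ge1/2$ is joined to that boundary by a shortest geodesic. This geodesic meets the torus $r=r_0$ orthogonally, so it has $p_\varphi=0$. Light rays from the exterior therefore reach every such torus, and there is no anti-horizon.

## VI. The gravitational tidal forces

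Each component of the axis is totally geodesic, with induced metric $-e^{2U}dt^2+e^{-2U}dx^2$. A free observer on it obeys

$$
\dot x^2=E^2-e^{2U}.
$$

Since $U$ is bounded, an observer with $E>\sup e^U$ travels between any two stations on opposite sides of the throat in finite proper time.

Now fix $M,J,Q$ and take the solutions of Section III D, for which $\delta$, $\nu$ and $\epsilon$ are $O(\sigma^{-1})$. The norm bound of Section III B, the interior elliptic estimates and (7) show that, on $r\ge1$, the metric $\sigma^{-2}ds^2$ differs from the flat metric $-dt^2+|d\zeta|^2+\rho^2d\varphi^2$ by $O(\sigma^{-1})$, uniformly with two derivatives. In physical units, the Riemann tensor in the orthonormal frames of static observers therefore satisfies

$$
|R_{\hat a\hat b\hat c\hat d}|\le C(M,J,Q)\,\sigma^{-3}\qquad(r\ge1). \tag{25}
$$

The axis lies in this region. A traveller of fixed energy has a bounded boost relative to the static observers, so a bound of the same form holds in the traveller's frame. This proves property 5. For large $\sigma$, the Morris–Thorne condition for a human traveller [3], $|R_{\hat0\hat i\hat0\hat j}|\lesssim(10^5\,\mathrm{km})^{-2}$, holds throughout the journey.

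## VII. Conclusions

The anti-horizon proposed in [7] exists in Einstein gravity with a phantom scalar field, for every mass, scalar charge and nonzero angular momentum. It is a thin torus around the ring. The single inequality (22) keeps all exterior light rays and free particles away from it, and keeps rockets with finite fuel away from the singularity. The throat remains traversable.

The original Kerr-like metric does not have this property, since its ring captures an open set of causal geodesics. The shielding also has a necessary cost: within the symmetry class of Section V, every anti-horizon is accompanied by closed causal curves.

Our construction requires small $J/\sigma^2$, and our results concern test particles and light rays. We have not addressed wave propagation or dynamical stability.

## References

[1] A. Einstein and N. Rosen, Phys. Rev. **48**, 73 (1935).

[2] H. G. Ellis, J. Math. Phys. **14**, 104 (1973); K. A. Bronnikov, Acta Phys. Polon. B **4**, 251 (1973).

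[3] M. S. Morris and K. S. Thorne, Am. J. Phys. **56**, 395 (1988).

[4] B. Kleihaus and J. Kunz, *Rotating Ellis wormholes in four dimensions*, arXiv:1409.1503.

[5] M. S. Volkov, *Stationary generalizations for the Bronnikov-Ellis wormhole and for the vacuum ring wormhole*, arXiv:2109.14496; *Stationary generalizations for the vacuum ring wormhole*, arXiv:2605.27600.

[6] D. M. Zipoy, J. Math. Phys. **7**, 1137 (1966); G. W. Gibbons and M. S. Volkov, *Weyl metrics and wormholes*, arXiv:1701.05533.

[7] G. Miranda, T. Matos and N. Montelongo García, *Kerr-like phantom wormhole*, Gen. Rel. Grav. **46**, 1613 (2014), arXiv:1303.2410.

[8] T. Matos, Gen. Rel. Grav. **42**, 1969 (2010), arXiv:0902.4439.

[9] T. Matos, L. A. Ureña-López and G. Miranda, *Wormhole cosmic censorship*, Gen. Rel. Grav. **48**, 61 (2016), arXiv:1203.4801.

[10] J. C. Del Águila and T. Matos, *Wormhole cosmic censorship: an analytical proof*, arXiv:1806.03747.

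[11] L. Bixano, I. A. Sarmiento-Alvarado and T. Matos, *A brief review of wormhole cosmic censorship*, arXiv:2602.16116.

[12] J. C. Del Águila and T. Matos, *Geodesic completeness of a ring wormhole*, arXiv:2303.12251.

[13] G. J. Olmo, D. Rubiera-Garcia and A. Sanchez-Puente, arXiv:1508.03272; Class. Quantum Grav. **35**, 055010 (2018).

[14] T. Lewis, Proc. R. Soc. Lond. A **136**, 176 (1932).

[15] W. J. van Stockum, Proc. R. Soc. Edinburgh **57**, 135 (1937); F. J. Tipler, Phys. Rev. D **9**, 2203 (1974).

[16] R. Opher, N. O. Santos and A. Wang, J. Math. Phys. **37**, 1982 (1996); L. Herrera and N. O. Santos, *Geodesics in Lewis spacetime*, arXiv:gr-qc/9705074; B. R. Steadman, Class. Quantum Grav. **15**, 1357 (1998).

[17] G. Weinstein, Commun. Pure Appl. Math. **43**, 903 (1990).

[18] A. Eriş and M. Gürses, J. Math. Phys. **18**, 1303 (1977).

[19] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

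[20] S. K. Chakrabarti, R. Geroch and C. Liang, J. Math. Phys. **24**, 597 (1983).

[21] R. Geroch, Ann. Phys. (N.Y.) **48**, 526 (1968).
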